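\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Orth}{\mathrm O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lap}{\mathbf{\Delta}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\begin{document}

\title{Congruences for a single reflective modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reflective modular form of weight $k$ with simple zeros on $\Orth(n,2)$, $n\ge7$, is singular modulo every power of a good prime $p\ge5$ that divides $2k+2-n$. We also prove a version for $n\le6$, and the converse for $p>14-n/2$.
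\end{abstract}

\maketitle

\section{Introduction}

Kikuta, Kodama and Nagaoka \cite{KKN} found that the Fourier coefficients $a(T)$ of Igusa's cusp form of weight $35$ satisfy
$$
\det(T)\,a(T)\equiv0\pmod{23}.
$$
On $\Orth(n,2)$ the analogous property is that the Laplace operator $\Lap$ annihilates a modular form modulo $p$. Such a form is called \emph{singular modulo $p$}.

Wang and Williams \cite[Proposition 3.3]{WW} traced this congruence to the zeros of Igusa's form. They start from \emph{two} reflective forms for a group $\Gamma$, of weights $k$ and $\ell$, whose zeros are simple and disjoint. If $\Gamma$ has no modular forms of weight two, then the first form is singular modulo each prime that divides $n/2-1-k$ but not $\ell(n/2-1-\ell)$. They treat three forms without a partner individually, using the structure of the ring of modular forms. They also suggest \cite[Remark 2.3]{WW} that singularity modulo $p$ is independent of the cusp and forces $k\equiv n/2-1\pmod p$.

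We show that the second form is unnecessary, and that the resulting criterion is exact for large $p$. We work at \emph{good} primes, meaning odd primes that divide neither the discriminant of the lattice nor the level of the group (Definition \ref{def:good}).

\begin{theorem}\label{thm:main}
Let $L$ be an even lattice of signature $(n,2)$, $n\ge3$. Let $F$ be a reflective modular form with simple zeros, of weight $k$ and character $\chi$, for a finite-index subgroup $\Gamma\le\Orth^+(L)$. Suppose its Fourier coefficients at a given cusp are coprime integers. Let $p\ge5$ be a good prime and let $\nu\ge1$.
\begin{enumerate}
\item If $n\ge7$ and $p^\nu\mid 2k+2-n$, then $F$ is singular modulo $p^\nu$.
\item Let $n\le6$, and suppose that $p>n+3$ and that $p$ is good for $\chi$. If $p^\nu\mid2k+2-n$, then $\Lap F\equiv GF\pmod{p^\nu}$ for some $G\in M_2(\Gamma)$. In particular, $F$ is singular modulo $p^\nu$ if $M_2(\Gamma)=0$.
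\item Suppose $L$ has Witt index two, which is automatic for $n\ge5$, and let $p>14-n/2$. If $F$ is singular modulo $p^\nu$, then $p^\nu\mid2k+2-n$.
\end{enumerate}
\end{theorem}

Thus, for $n\ge7$ and every good prime $p\ge11$,
$$
F\text{ is singular modulo }p^\nu\quad\Longleftrightarrow\quad k\equiv n/2-1\pmod{p^\nu}.
$$
Part (1) is false for $n=6$ and false for $p=3$; Proposition \ref{prop:large} gives the correct statement at $3$. Part (3) is false for $p=14-n/2$ when $n=18$. So the weight congruence suggested in \cite{WW} can fail even for reflective products. Independence of the cusp does hold (Proposition \ref{prop:cusp}).

Theorem \ref{thm:main} does not treat primes that are not good, or sufficiency for $p\le n+3$ when $n\le6$. The criterion of \cite{WW} covers some of those cases. For products on $2U\oplus M$ with $n\ge7$, Theorem \ref{thm:formula} gives a closed formula for $\Lap F/F$ that can be used at every prime.

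The idea is that $\Lap F/F$ equals $k+1-n/2$ times a series that is quasimodular of weight two. A denominator in this series would produce a holomorphic Jacobi form of weight two modulo $p$, below the singular weight. The observation that $\Lap$ preserves vanishing along a mirror, and the use of the Rankin--Cohen bracket, come from \cite{WW}. B\"ocherer, Kikuta and Takemori \cite{BKT} combined theta decompositions with a theorem of Katz to constrain Siegel modular forms of small weight in the kernel of the theta operator, and we use the same two tools. Part (2) uses the method of Lan and Suh \cite{LS} for lifting cusp forms.

In \S\ref{sec:background} we fix notation. In \S\ref{sec:jacobi} we prove an integrality lemma for Jacobi forms, and in \S\ref{sec:proof} we prove Theorem \ref{thm:main}. The final two sections contain new congruences and the counterexamples.

\section{Reflective modular forms and congruences modulo prime powers}\label{sec:background}

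Write $Q$ for the quadratic form on $L$ and $\latt{x,y}=Q(x+y)-Q(x)-Q(y)$. Put
$$
s=n/2-1.
$$
Modular forms for $\Gamma$ have integral weight and a character of finite order, and $M_k(\Gamma)$ is the space of those with trivial character. As in \cite{WW}, a non-constant form $F$ is \emph{reflective} if every component of its divisor is a hyperplane $r^\perp$ whose reflection
$$
\sigma_r(x)=x-\latt{x,r}r/Q(r)
$$
lies in $\Gamma$. We call these hyperplanes the \emph{mirrors} of $F$. If the zeros are simple, then $\chi(\sigma_r)=-1$ for every mirror. If $r\in L$ is primitive, then $r/Q(r)$ lies in the dual lattice, so
\begin{equation}\label{eq:norm}
Q(r)\mid\det L.
\end{equation}

\begin{definition}\label{def:good}
Let $\Gamma_L(N)$ consist of the elements of $\Orth^+(L)$ of determinant one and spinor norm one that act trivially on $L/NL$. A prime $p\nmid2\det L$ is \emph{good} if $\Gamma\supseteq\Gamma_L(N)$ for some $N$ prime to $p$. It is \emph{good for $\chi$} if, in addition, $\chi$ has order prime to $p$ and is trivial on such a group $\Gamma_L(N)$.
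\end{definition}

If $\Gamma$ contains the discriminant kernel, then every $p\nmid 2\det L$ is good.

A cusp is given by a primitive isotropic vector $c\in L$. Put $K=(L\cap c^\perp)/\ZZ c$. Choose an isotropic $c'\in L\otimes\QQ$ with $\latt{c,c'}=1$ and identify $K\otimes\QQ$ with the orthogonal complement of $c$ and $c'$. Through $Z\mapsto c'+Z-Q(Z)c$, modular forms become functions of $Z=X+iY\in K\otimes\CC$, where $Y$ lies in one component $\mathcal C$ of $\{Q(Y)<0\}$. They have expansions
$$
F=\sum_{\lambda\ge0}a_F(\lambda)e^\lambda,\qquad e^\lambda=e^{2\pi i\latt{\lambda,Z}},
$$
where $\lambda\ge0$ means $\latt{\lambda,\mathcal C}\ge0$. Changing $c'$ multiplies the coefficients by roots of unity. The Laplace operator is normalized by $\Lap e^\lambda=-Q(\lambda)e^\lambda$.

Fix an isomorphism $\CC\cong\CC_p$. Let $v$ be the resulting valuation with $v(p)=1$, and $\cO$ its valuation ring. The words \emph{integral} and \emph{unit} refer to $\cO$. For a Fourier series $f$, let $v(f)$ be the infimum of the valuations of its coefficients, and write $f\equiv g\pmod{p^\nu}$ if $v(f-g)\ge\nu$. Gauss's lemma states that $v(fg)=v(f)+v(g)$ when both terms on the right are finite.

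\begin{definition}
A modular form $F$ with $v(F)$ finite is \emph{singular modulo $p^\nu$} at $c$ if $v(\Lap F)\ge v(F)+\nu$.
\end{definition}

For coprime integer coefficients this says that $Q(\lambda)a_F(\lambda)\equiv0\pmod{p^\nu}$ for all $\lambda$. The case $\nu=1$ is the notion studied in \cite{WW}. For composite moduli we require the condition at each prime power factor.

For modular forms $F$ and $G$ of weights $k$ and $t$, the Rankin--Cohen bracket of Choie and Kim is
\begin{equation}\label{eq:bracket}
[F,G]=(s-k)(s-t)\Lap(FG)-(s-k-t)\big((s-t)G\,\Lap F+(s-k)F\,\Lap G\big).
\end{equation}
It is a cusp form of weight $k+t+2$, and $[F,G]|\gamma=[F|\gamma,G|\gamma]$ for all $\gamma\in\Orth^+(L)$; see \cite[Lemma 3.1]{WW}.

\section{The integrality of Jacobi forms}\label{sec:jacobi}

In this section $p$ is odd and $\gamma$ ranges over $\SL_2(\ZZ)$. We first collect some results of Katz.

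\begin{lemma}\label{lem:katz}
Let $g\ne0$ be a weakly holomorphic modular form of weight $w\in\frac12\ZZ$ on a principal congruence subgroup of $\SL_2(\ZZ)$ of level $N$. Then $v(g)$ is finite and attained. If $p\nmid N$, then $v(g|\gamma)=v(g)$ for all $\gamma$.

Suppose that $p\nmid N$, that $v(g)<0$, and that every $g|\gamma$ has integral principal part. Divide $g$ by a coefficient of least valuation and let $\bar g$ be the reduction of the result. Then:
\begin{itemize}
\item[(i)] $w\ge0$, and $\bar g$ is constant if $w=0$;
\item[(ii)] if $w=2$ and $q\frac{d}{dq}\bar g=0$, then $p=3$ and $\bar g$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\in\ZZ$. The first assertions follow from bounded denominators and the $q$-expansion principle \cite[\S\S1.6--1.7]{Ka1}. Under the further hypotheses, $\bar g$ is a nonzero modular form over $\overline{\mathbb F}_p$ that is holomorphic at every cusp. This gives (i). In (ii), the filtration of $\bar g$ is divisible by $p$ \cite{Ka2}. It is also at most $2$ and congruent to $2$ modulo $p-1$, so it is zero and $p=3$.

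For $w\notin\ZZ$, apply the first assertion to $g\sum_{j\in\ZZ}q^{j^2}$ and the others to $g^2$.
\end{proof}

Let $M$ be a positive definite even lattice of rank $2s$ with $p\nmid\det M$, and let $m\in\ZZ_{(p)}$ be positive. Here a \emph{Jacobi form} of weight $w$ and index $m$ is a holomorphic function $\psi$ on $\HH\times(M\otimes\CC)$ with two properties. It obeys the transformation laws of weight $w$ and index $mQ$ under $\Gamma(N)\ltimes(NM)^2$ for some $N$ prime to $p$. Moreover, in each expansion
$$
\psi|\gamma=\sum_{j,\ell}c_\gamma(j,\ell)q^j\zeta^\ell,\qquad q=e^{2\pi i\tau},\quad\zeta^\ell=e^{2\pi i\latt{\ell,z}},
$$
the numbers $j-Q(\ell)/m$ are bounded below. Coefficients with $j<Q(\ell)/m$ are called \emph{polar}.

We pass to one variable in two ways (compare \cite[\S\S1, 5]{EZ}). First, $\psi$ has finitely many \emph{theta components}
$$
h_\ell=\sum_jc_1(j,\ell)q^{j-Q(\ell)/m}.
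$$
They are weakly holomorphic of weight $w-s$ on a congruence subgroup. In particular, $v(\psi)$ is finite and attained if $\psi\ne0$. If $m$ is a unit, the Weil representation involved has level and discriminant prime to $p$. In that case $h_\ell$ has level prime to $p$, and $h_\ell|\gamma$ is an $\cO$-linear combination of the theta components of $\psi|\gamma$.

Second, for $x\in M\otimes\ZZ_{(p)}$, the function $g_x(\tau)=\psi(\tau,x)$ is weakly holomorphic of weight $w$ and level prime to $p$, even if $p\mid m$. If $\gamma$ has bottom row $(\gamma_3,\gamma_4)$, then
\begin{equation}\label{eq:torsion}
g_x|\gamma=\sum_{j,\ell}(\text{root of unity})\cdot c_\gamma(j,\ell)\,q^{\,j-Q(\ell)/m+Q(\ell+m\gamma_3x)/m}.
\end{equation}
Only polar coefficients contribute to negative exponents.

\begin{lemma}\label{lem:jacobi}
Every Jacobi form satisfies $v(\psi|\gamma)=v(\psi)$. If the polar coefficients of all $\psi|\gamma$ are integral, then $\psi$ is integral in each of the following cases:
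\begin{itemize}
\item[(a)] $w=0$;
\item[(b)] $w<s$ and $m$ is a unit;
\item[(c)] $w=2$, and $c_1(j,\ell)$ is integral whenever $j$ is a unit.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi\neq0$ and let $c_1(j_0,\ell_0)$ have least valuation. For $y\in NM$ we have
$$
c_1(j,\ell)=c_1(j+\latt{\ell,y}+mQ(y),\ell+my),
$$
so we may assume $j_0>0$. A nonzero Laurent polynomial over $\overline{\mathbb F}_p$ is nonzero at some point whose coordinates are roots of unity of order prime to $p$. Hence there is an $x$ for which $v(g_x)=v(\psi)$, with the minimum attained at $q^{j_0}$. By Lemma \ref{lem:katz} and \eqref{eq:torsion},
$$
v(\psi)=v(g_x|\gamma)\ge v(\psi|\gamma).
$$
Equality follows by symmetry.

Now suppose the polar coefficients are integral and $v(\psi)<0$. Then all $g_x|\gamma$ have integral principal parts, and $\bar g_x$ is not constant. This contradicts Lemma \ref{lem:katz}(i) in case (a) and Lemma \ref{lem:katz}(ii) in case (c). In case (b), the theta components have negative weight and integral principal parts at all cusps, so they are integral by Lemma \ref{lem:katz}(i).
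\end{proof}

\section{The proof of the congruences}\label{sec:proof}

Let $F$ be reflective with simple zeros and $v(F)=0$. Let $p$ be good, say $\Gamma\supseteq\Gamma_L(N)$ with $p\nmid N$.

If $k=s$, then $\Lap F$ is modular of weight $k+2$ and character $\chi$. It therefore vanishes on the mirrors, and $\Lap F/F\in M_2(\Gamma)$. This space is zero for $n\ge7$, so the theorem holds. From now on $k>s$, and we put
$$
R=\frac1{k-s}\cdot\frac{\Lap F}{F}.
$$

\subsection{The expansion at a cusp}

Let $\Omega$ be the part of the tube domain where $-Q(Y)>|\det L|$. The next lemma recovers the part of Borcherds' product expansion \cite{Bor} that we need, without assuming that $F$ is a lift.

\begin{lemma}\label{lem:cusp}
\noindent
\begin{enumerate}
\item There are vectors $\alpha\in N^{-1}K'$ of positive norm, called \emph{roots}, and roots of unity $\varepsilon_\alpha$, such that the zeros of $F$ in $\Omega$ are the sets $\varepsilon_\alpha e^\alpha=1$. The only roots proportional to $\alpha$ are $\pm\alpha$, and $\latt{\alpha,K}\subseteq Q(\alpha)\ZZ$.
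\item Let $W$ be a component of the complement in $\mathcal C$ of the walls $\alpha^\perp$. For $Z\in\Omega$ with $Y\in W$,
$$
\log F=2\pi i\latt{\rho,Z}+\sum_{\lambda\ge0}b(\lambda)e^\lambda-\sum_{\latt{\alpha,W}>0}\ \sum_{d\ge1}\frac{\varepsilon_\alpha^d}{d}e^{d\alpha}.
$$
For $\lambda\ne0$, $b(\lambda)$ is independent of $W$. The \emph{Weyl vector} $\rho$ increases by $\alpha$ on crossing to the negative side of $\alpha^\perp$.
\item $\Lap F/F$ is holomorphic on $\Omega$. Its Fourier series is supported on vectors $\lambda\ge0$ in $N^{-1}K'$, and its constant term is $-Q(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r^\perp$ be a mirror, with $r=r_0+ac+bc'$ primitive in $L$, so that $b\in\ZZ$. If $b\ne0$, the equation of the mirror is $Q(Z-r_0/b)=Q(r)/b^2$. Its imaginary part shows that $X-r_0/b$ is orthogonal to $Y$, and so has non-negative norm. Its real part then gives $-Q(Y)\le Q(r)/b^2$. By \eqref{eq:norm}, the mirror misses $\Omega$.

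The mirrors with $b=0$ are rational affine hyperplanes. Those in a given direction form a discrete family, stable under translation by $NK$ and under reflection in each of its members. They are therefore equally spaced, of the form $\latt{\alpha,Z}\in a+\ZZ$ with $\alpha\in N^{-1}K'$ and $a\in\QQ$. The images of $u\in L\cap c^\perp$ under two consecutive reflections differ by $\latt{\alpha,u}c/Q(\alpha)$, up to sign. This vector lies in $L$, which proves the last claim.

(2) Take a generic $Y_0\in W$. As $t\to\infty$, a single term $a_F(\rho)e^\rho$ dominates $F(X+itY_0)$. Thus $\log F-2\pi i\latt{\rho,Z}$ is periodic and stays bounded, so it has no term $e^\lambda$ with $\latt{\lambda,Y_0}<0$. Next, $F/(1-\varepsilon_\alpha e^\alpha)$ has no zeros over a generic point of the wall $\alpha^\perp$. Crossing that wall therefore only exchanges the two expansions of $\log(1-\varepsilon_\alpha e^\alpha)$. If $\lambda\not\ge0$, we start in a chamber containing a generic $Y_0$ with $\latt{\lambda,Y_0}<0$ and cross finitely many walls to reach $W$. This gives the stated coefficient of $e^\lambda$.

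(3) A reflection fixing $c$ acts by an affine isometry and commutes with $\Lap$. Hence $\Lap F$ is odd under it and vanishes on its mirror. So $\Lap F/F$ is holomorphic on $\Omega$. It is periodic under $NK$ and tends to $-Q(\rho)$ along the rays used in (2), which gives the remaining claims.
\end{proof}

\subsection{The Fourier--Jacobi expansion}\label{subsec:FJ}

Suppose that $L$ has Witt index two. Let $u\in L\cap c^\perp$ represent a primitive isotropic vector of $K$ in the closure of $\mathcal C$. Since $L\otimes\ZZ_{(p)}$ is unimodular, we can choose isotropic $c',u'\in L\otimes\ZZ_{(p)}$ such that $c,c'$ and $u,u'$ span orthogonal hyperbolic planes, with $\latt{u,u'}=-1$. Let $M$ be their orthogonal complement in $L$. The vectors $u$ and $u'+x+Q(x)u$, $x\in M$, are isotropic. It follows that
\begin{equation}\label{eq:span}
\text{the possible vectors $u$ span the unimodular lattice $K\otimes\ZZ_{(p)}$.}
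\end{equation}

Write $Z=\tau u'+z+\omega u$, $\xi=e^{2\pi i\omega}$ and $\partial=\xi\frac{\partial}{\partial\xi}$. Then $e^\lambda=q^j\zeta^\ell\xi^m$, with $m=\latt{\lambda,u}$ and $Q(\lambda)=Q(\ell)-jm$. A matrix $\gamma\in\SL_2(\ZZ)$ acts by
$$
(\tau,z,\omega)\mapsto(\gamma\tau,\ z/J,\ \omega-\gamma_3Q(z)/J),\qquad J=\gamma_3\tau+\gamma_4 .
$$
The function $F|_k\gamma$ is the expansion of $F$ attached to another basis $c_\gamma,u_\gamma$ of $\ZZ c+\ZZ u$, so Lemma \ref{lem:cusp} applies to it as well. The transformation laws of the heat operator and of $E_2$ are
$$
\Lap(F|_k\gamma)=(\Lap F)|_{k+2}\gamma-\frac{(k-s)\gamma_3}{2\pi iJ}\,\partial(F|_k\gamma),\qquad E_2|_2\gamma=E_2+\frac{12\gamma_3}{2\pi iJ}.
$$
Hence the operator
\begin{equation}\label{eq:serre}
F\mapsto\Lap F-\tfrac{k-s}{12}E_2(\tau)\,\partial F
\end{equation}
intertwines the actions of the Jacobi group in weights $k$ and $k+2$.

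Put $A=0$ if $p\ge5$, and $A=2E_2(2\tau)-E_2(\tau)\in M_2(\Gamma_0(2))$ if $p=3$. Define
$$
\cE_\gamma=(E_2-A|_2\gamma)/12 .
$$
These series are integral. For $p=3$ this holds because $A|_2\gamma$ is either $A$ or $-\frac12A(\frac{\tau+a}{2})$ with $a\in\{0,1\}$, and each of these is congruent to $1$ modulo $3$.

Let $(\tau,z)$ lie in a compact set and let $\operatorname{Im}\omega$ be large. By the proof of Lemma \ref{lem:cusp}(1) at the cusps $c$ and $u$, the only mirrors in this region are orthogonal to both $c$ and $u$. They are invariant under translation of $\omega$, so $\partial\log F$ is holomorphic there. We may thus write
\begin{equation}\label{eq:FJ}
\partial\log F=C+\sum_{m>0}\varphi_m\xi^m,\qquad R=\cE_1\,\partial\log F+\sum_{m\ge0}\psi_m\xi^m,
\end{equation}
where $m\in N^{-1}\ZZ$ and $C$ is the order of $F$ in $\xi$. The functions $\varphi_m$ and $\psi_m$ are holomorphic. By \eqref{eq:serre}, they transform with weights $0$ and $2$, index $m$, and level prime to $p$. The same identities hold for $F|\gamma$, with $\varphi_m|\gamma$, $\psi_m|\gamma$ and $\cE_\gamma$.

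\begin{lemma}\label{lem:FJ}
For $m>0$, the functions $\varphi_m$ and $\psi_m$ are Jacobi forms. All coefficients of $\varphi_m|\gamma$ and all polar coefficients of $\psi_m|\gamma$ are integral. Moreover, $C$ and $\Lap F/F$ are integral.
\end{lemma}

\begin{proof}
For a root $\alpha$ at $c_\gamma$, put $m_\alpha=\latt{\alpha,u_\gamma}$. By Lemma \ref{lem:cusp}, the polar terms of $(\varphi_m|\gamma)\xi^m$ are exactly
\begin{equation}\label{eq:polar}
-m_\alpha\varepsilon_\alpha^d\,e^{d\alpha}\quad\text{with }dm_\alpha=m,\ d\ge1,\qquad\text{and they satisfy}\quad \frac{Q(d\alpha)}{m}=d\,\frac{Q(\alpha)}{m_\alpha}\le d.
\end{equation}
Since $d\le Nm$, $\varphi_m$ is a Jacobi form. All $\varphi_m|\gamma$ are integral by Lemma \ref{lem:jacobi}(a). By Lemma \ref{lem:cusp}(3), $\psi_m|\gamma$ has the same polar terms as $-\cE_\gamma\cdot(\varphi_m|\gamma)$. This proves the claims about $\psi_m$.

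For $x,y\in NM$, the translation of $\omega$ by $\latt{x,y}$ is a commutator in $\Gamma$. Hence $C\latt{x,y}\in\ZZ$, and $C$ is integral. We have now shown that the derivative $\partial\log F$ in the direction $u$ is integral on one chamber. By Lemma \ref{lem:cusp}(2), it is integral on every chamber. By \eqref{eq:span}, the whole gradient $\nabla\log F$ is integral, where $\nabla e^\lambda=\lambda e^\lambda$. Therefore so is $\Lap F/F=\Lap\log F-Q(\nabla\log F)$.
\end{proof}

\subsection{The case \texorpdfstring{$n\ge7$}{n>6}}

The following proposition contains Theorem \ref{thm:main}(1).

\begin{proposition}\label{prop:large}
Let $n\ge7$, let $p\ge3$ be good, and suppose $p^\nu\mid2k+2-n$. Then
$$
\Lap F\equiv-Q(\rho)F\pmod{p^\nu}.
$$
If $p\ge5$, then $Q(\rho)\equiv0\pmod{p^\nu}$.
\end{proposition}

\begin{proof}
Write $R=\sum R(\lambda)e^\lambda$. We must show that $R(\lambda)$ is integral for $\lambda\ne0$, and also for $\lambda=0$ if $p\ge5$.

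Suppose first that $\lambda\notin pK\otimes\ZZ_{(p)}$. By \eqref{eq:span}, we can choose $u$ such that $m=\latt{\lambda,u}$ is a unit. Since $2<s$, Lemmas \ref{lem:FJ} and \ref{lem:jacobi}(b) show that $\psi_m$ is integral. So is $R(\lambda)$, which is a coefficient of $\cE_1\varphi_m+\psi_m$.

Now let $\lambda\ne0$ be arbitrary, and choose $u$ with $m=\latt{\lambda,u}>0$. By the first step, the coefficient of $q^j\zeta^\ell$ in $\psi_m$ is integral whenever $j$ is a unit. Lemma \ref{lem:jacobi}(c) shows that $\psi_m$ is integral, and hence so is $R(\lambda)$.

Finally, a vector $\lambda\ge0$ with $m=0$ has $\ell=0$. Thus $\psi_0$ is a holomorphic elliptic modular form of weight two and level prime to $p$. Since $C\cE_1$ is integral, the non-constant coefficients of $\psi_0$ are integral. If $p\ge5$, its constant term is integral by Lemma \ref{lem:katz}(ii).
\end{proof}

\subsection{The case \texorpdfstring{$n\le6$}{n<7}}

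Here Jacobi forms of weight two can exist. Instead we lift $\Lap F$ to characteristic zero before dividing by $F$. Assume the hypotheses of Theorem \ref{thm:main}(2), with $\chi$ trivial on $\Gamma_L(N)$.

Choose a prime $l\nmid2N\det L$ that is a primitive root modulo $p$. Since $p-1>n+2$, the order of $\mathrm{GL}_{n+2}(\mathbb F_l)$ is prime to $p$. Therefore
$$
\Gamma_0=\ker\chi\cap\Gamma_L(l)
$$
is normal in $\Gamma$ and has index prime to $p$. It is the image of a neat congruence subgroup of the spin group, of level prime to $p$. Its modular variety is thus a component of a $\mathrm{GSpin}$ Shimura variety with hyperspecial level at $p$.

By \cite[Theorem 2]{MP} and \cite[\S8]{HMP}, this variety has a smooth projective toroidal compactification $\mathcal X$ over $W(\overline{\mathbb F}_p)\subset\cO$. It has connected fibres, a boundary $D$ with relative simple normal crossings, and a line bundle $\cL$ of modular forms of weight one. We use three standard properties.
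\begin{itemize}
\item[(A)] Over $\CC$, the sections of $\cL^w$ and $\cL^w(-D)$ are the modular forms and the cusp forms of weight $w$ for $\Gamma_0$. The relative canonical bundle is $\cL^n(-D)$.
\item[(B)] ($q$-expansion principle \cite[\S8.2]{HMP}.) Fix a cusp and scale the identification in (A) suitably. Then a form $\Phi$ extends over $\mathcal X_{\cO}$ if and only if $v(\Phi)\ge0$.
\item[(C)] For a suitable cone decomposition there is an effective divisor $D'$ supported on $D$ such that, for all large $j$, $\cL^{2^nj}$ is globally generated and $\cL^j(-D')$ is ample.
\end{itemize}
Isomorphisms of line bundles can be checked on the generic fibre, because the special fibre is irreducible. For (C), note that $\cL^{2^n}$ is the pullback of the Hodge bundle under the Kuga--Satake map. The Hodge bundle has both properties on a projective toroidal compactification of the Siegel variety \cite[V.2.5, V.5.8]{FC}. They pass to the normalization used in \cite{MP}, which is finite over it. They then pass to a projective smooth refinement, since that has a relatively ample divisor supported on the boundary.

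Applying (B) at $c$ and at $\gamma c$, for $\gamma\in\Gamma$, shows that $v(\Phi|\gamma)-v(\Phi)$ depends only on $\gamma$ and the weight. As $\gamma$ has finite order modulo $\Gamma_0$, we get
\begin{equation}\label{eq:invariant}
v(\Phi|\gamma)=v(\Phi).
\end{equation}

We also need the vanishing theorem of Esnault and Viehweg \cite[11.5]{EV}, in the form used in \cite{LS}. Consider a smooth projective variety of dimension $n\le p$ over $\overline{\mathbb F}_p$, with a simple normal crossings divisor $D$ and a line bundle $\mathcal M$, all of which lift to $W_2(\overline{\mathbb F}_p)$. Suppose $\mathcal M^j(-D')$ is ample for all large $j$, where $D'$ is effective and supported on $D$. Then $H^i(\mathcal M^{-1})=0$ for $i<n$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Since $2k+2-n\ge p>n+3$, we have $k>n$. Apply the vanishing theorem to $\mathcal M=\cL^{k+2-n}$. By Serre duality, $H^1(\cL^{k+2}(-D))$ vanishes on the special fibre, and hence on $\mathcal X$ and on $\mathcal X_\cO$. So every section of $\cL^{k+2}(-D)$ over $\cO/p^\nu$ lifts to $\cO$.

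By (C), we can choose $t$ such that $\cL^t$ is globally generated and $t(s-t)$ is a unit. Let $G_1,G_2,\dots$ be a basis of $H^0(\mathcal X,\cL^t)$, so that $v(G_i)=0$. The Fourier indices of forms for $\Gamma_0$ lie in $K\otimes\ZZ_{(p)}$, so $\Lap$ preserves integrality. By \eqref{eq:bracket}, the cusp forms
$$
B_i=\frac{[F,G_i]}{t(s-t)}
$$
satisfy $B_i\equiv G_i\Lap F\pmod{p^\nu}$. Thus $B_iG_j\equiv B_jG_i$. By (B), the quotients $B_i/G_i$ glue to a section of $\cL^{k+2}(-D)$ over $\cO/p^\nu$. Let $B$ be a lift of it. Then $BG_1\equiv B_1$.

Apply $\gamma\in\Gamma$ to this congruence. By \eqref{eq:invariant} and the covariance of the bracket,
$$
(B|\gamma)(G_1|\gamma)\equiv\chi(\gamma)\frac{[F,G_1|\gamma]}{t(s-t)}\equiv\chi(\gamma)(G_1|\gamma)\Lap F\pmod{p^\nu}.
$$
Gauss's lemma allows us to cancel $G_1|\gamma$. Since $[\Gamma:\Gamma_0]$ is prime to $p$, it follows that
$$
B^*=\frac1{[\Gamma:\Gamma_0]}\sum_{\gamma\in\Gamma/\Gamma_0}\chi(\gamma)^{-1}B|\gamma\equiv\Lap F\pmod{p^\nu}.
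$$
The form $B^*$ has character $\chi$ on $\Gamma$, so it vanishes on every mirror of $F$. Hence $G=B^*/F$ lies in $M_2(\Gamma)$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose $v(\Lap F)\ge\nu>v(k-s)$. Since $\Lap F/F$ is integral, Gauss's lemma applies and gives $v(R)\ge1$.

We first find a root for which $m_\alpha$ is a unit. The form $F$ has a mirror $r^\perp$, since otherwise $1/F$ would be holomorphic of negative weight. Take $r\in L$ primitive. By \eqref{eq:norm}, $Q(r)$ is a unit, so $r$ is not proportional to $c$ modulo $p$. By \eqref{eq:span}, we can choose $u$ such that $\latt{r,c}$ or $\latt{r,u}$ is a unit. For some $\gamma$ we then have $\latt{r,c_\gamma}=0$, with $\latt{r,u_\gamma}$ a unit. Let $\alpha=tr$ be the corresponding root at $c_\gamma$. Both $m_\alpha$ and $m_\alpha/Q(\alpha)$ are integral by Lemma \ref{lem:cusp}(1). Hence $t$ and $m_\alpha$ are units.

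Fix this $u$. Let $m$ be the least positive unit among the numbers $m_\alpha$, taken over the roots at all the cusps $c_\gamma$. For this index, minimality forces $d=1$ in \eqref{eq:polar}. So every theta component of $\varphi_m$ is $O(q^{-1})$ at every cusp. Also, some $\varphi_m|\gamma$ has a unit coefficient. By Lemmas \ref{lem:jacobi} and \ref{lem:FJ}, $\varphi_m$ has a theta component $h$ with $v(h)=0$. Consequently $(\eta^{24}h)^2$ reduces to a nonzero holomorphic form $f$ over $\overline{\mathbb F}_p$, of weight $24-2s$ and level prime to $p$.

Let $g$ be the matching theta component of $\psi_m$. From \eqref{eq:FJ} and $v(R)\ge1$ we get $E_2h\equiv-12g\pmod p$. Since $E_{p+1}\equiv E_2$ and $E_{p-1}\equiv1$, we obtain an identity of weakly holomorphic forms of equal weight over $\overline{\mathbb F}_p$:
$$
E_{p+1}^2\,f=E_{p-1}^2\,(12\eta^{24}g)^2 .
$$
Modulo $p$, the form $E_{p-1}$ is nonzero at the cusps and has no zero in common with $E_{p+1}$ \cite{Ka2}. Hence $E_{p-1}^2$ divides $f$, and $24-2s\ge2(p-1)$. This says that $p\le14-n/2$, a contradiction.
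\end{proof}

The same tools show that the cusp does not matter, whether or not $F$ is reflective.

\begin{proposition}\label{prop:cusp}
Let $L$ have Witt index two, let $F$ be any modular form with character $\chi$, and let $p\ge5$ be good for $\chi$. Then $v(F)$ and $v(\Lap F)$ are independent of the cusp.
\end{proposition}

\begin{proof}
Two isotropic vectors are either orthogonal or both orthogonal to a third. So it suffices to compare $F=\sum f_m\xi^m$ with $F|\gamma$ for $\gamma\in\SL_2(\ZZ)$. For $v(F)$ we use Lemma \ref{lem:jacobi}, or Lemma \ref{lem:katz} when $m=0$.

By \eqref{eq:serre}, the coefficient of $\xi^m$ in $\Lap(F|\gamma)$ is $g_m|\gamma+\kappa E_2\cdot(f_m|\gamma)$, where $\kappa=(k-s)m/12$ and $g_m$ has weight $k+2$. Since $E_2$ is a $p$-adic modular form of weight two \cite{Se}, there are level one forms $A_0$ and $A_1$, with weights differing by two, that are arbitrarily close to $1$ and $E_2$. Apply the same lemmas to $A_0g_m+\kappa A_1f_m$ and pass to the limit.
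\end{proof}

\section{Examples}

Let $U$ be the hyperbolic plane. In this section $L=2U\oplus M$ with $M$ positive definite, and we use the cusps given by $2U$.

\subsection{Modular forms attached to root lattices}\label{subsec:roots}

Let $M$ be one of the lattices in the table below, of rank $d$ and Coxeter number $h$. Gritsenko and Nikulin \cite[Theorem 4.3]{GN} constructed a Borcherds product of weight $k=12+h(24-d)/2$ on $L$. Its zeros are simple and are the hyperplanes $r^\perp$ with $r\in L$ and $Q(r)=1$. Its leading term is $q^{h+1}\zeta^{\rho_M}\xi^h$, where $\rho_M$ is the Weyl vector of $M$, so
\begin{equation}\label{eq:weyl}
-Q(\rho)=h(h+1)(24-d)/24 .
\end{equation}
Proposition \ref{prop:large} gives the following congruences.
$$
\begin{array}{c|cccccc}
M&A_5&A_6&A_7&D_5&D_8&2E_8\\\hline
k&69&75&80&88&124&132\\
2k+2-n&133&144&153&171&240&248\\
-Q(\rho)&133/4&42&51&57&140&310\\
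\text{singular modulo}&7\cdot19&3&3\cdot17&3\cdot19&5&31
\end{array}
$$
Of these, only the factor $19$ for $D_5$ appears in \cite{WW}. The form for $D_8$ is not singular modulo $3$, because $3\nmid140$. Since $3\mid240$, Theorem \ref{thm:main}(1) fails for $p=3$.

\subsection{A closed formula}

Let $V_m$ be the index-raising operator. In weight $w$, it sends $\sum c(j,\ell)q^j\zeta^\ell$ to the series with coefficients $\sum_{a\mid(j,\ell,m)}a^{w-1}c(jm/a^2,\ell/a)$. A Borcherds product on $L$ has the form
$$
F=f_C\,\xi^C\exp\Big(-\sum_{m\ge1}(\phi|V_m)\xi^m\Big),
$$
where the input $\phi$ is a weakly holomorphic Jacobi form of weight zero, level one and lattice index $M$ (see \cite{GN}).

\begin{theorem}\label{thm:formula}
Let $n\ge7$, and suppose this product is reflective with simple zeros and has weight $k>s$. There is a unique weakly holomorphic Jacobi form $\psi$ of weight two, level one and lattice index $M$ with the same polar terms as $E_2\phi$. With $V_m$ taken in weight two,
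$$
\frac{\Lap F}{F}=\frac{k-s}{12}\Big(CE_2+\sum_{m\ge1}\big((\psi-E_2\phi)|V_m\big)\xi^m\Big).
$$
\end{theorem}

\begin{proof}
The expansions \eqref{eq:FJ} hold in level one, with $\cE_1=E_2/12$ and $\varphi_m=-m\,\phi|V_m$. No prime is involved in this. Write $R=\sum R_m\xi^m$. We have $\psi_0\in M_2(\SL_2(\ZZ))=0$, so $12R_0=CE_2$. Put $\psi=12\psi_1$, so that $12R_1=\psi-E_2\phi$ has no polar terms. It is unique because holomorphic Jacobi forms of weight $2<s$ and positive index vanish.

Replacing $E_2$ by $E_2-3/(\pi\operatorname{Im}\tau)$ does not change $(E_2\phi)|V_m-mE_2\cdot(\phi|V_m)$, so this difference is modular of weight two. Hence $R_m-R_1|V_m$ is a Jacobi form of weight two. It has no polar terms and therefore vanishes.
\end{proof}

\section{Further examples}

\subsection{Congruences not predicted by the weight}

Let $\Phi_{252}$ and $\Phi_{132}$ be the reflective products on $2U\oplus E_8$ and $2U\oplus2E_8$. The first was shown in \cite{WW} to be singular modulo $31$.

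\begin{theorem}
The largest moduli for which $\Phi_{252}$ and $\Phi_{132}$ are singular are $620$ and $310$, respectively. In particular, both forms are singular modulo $5$, although $k\not\equiv n/2-1\pmod5$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the Jacobi theta series of $M$. Put $a=2$ for $E_8$ and $a=1$ for $2E_8$. Then $C=30$ and $\phi=E_4^a\Theta/\eta^{24}$. Ramanujan's identity
$$
E_6-E_2E_4=-720\sum_{j\ge1} j\sigma_3(j)q^j
$$
shows that $\psi=E_4^{a-1}E_6\Theta/\eta^{24}$, and that $720$ divides $\psi-E_2\phi$. By Theorem \ref{thm:formula},
$$
\Lap F=\tfrac52(k-s)(1+24T)F
$$
for a series $T$ with integer coefficients and no constant term. Here $k-s$ is $248$ or $124$.
\end{proof}

For $\Phi_{132}$ we have $n=18$ and $5=14-n/2$. So the strict inequality in Theorem \ref{thm:main}(3) is needed.

\subsection{A counterexample on \texorpdfstring{$\Orth(6,2)$}{O(6,2)}}

On $L=U(2)\oplus U\oplus D_4$ there is a form $\Phi_{40}$ of weight $40$ and character $\det$ for the discriminant kernel \cite{GN}. Its zeros are simple and are the hyperplanes $r^\perp$ with $r\in L$ and $Q(r)=1$. The prime $19$ is good and divides $2k+2-n=76$.

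\begin{proposition}
The form $\Phi_{40}$ is not singular modulo $19$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cusp} we may take $c\in U(2)$. Then $K=U\oplus D_4$, and the roots are the vectors $\alpha\in K$ with $Q(\alpha)=1$. If $\alpha$ is positive on $W$ and defines one of its walls, then $\sigma_\alpha$ maps $W$ to the adjacent chamber. Lemma \ref{lem:cusp}(2) gives $\sigma_\alpha\rho=\rho+\alpha$, that is, $\latt{\rho,\alpha}=-1$. These roots span $K\otimes\QQ$, so the equations determine $\rho$.

The product of weight $72$ on $2U\oplus D_4$ has the same roots at its standard cusp, and hence the same Weyl vector. Formula \eqref{eq:weyl} applies to it with $h=6$ and $d=4$, and gives $-Q(\rho)=35$. Thus $\Lap\Phi_{40}/\Phi_{40}$ has constant term $35$. It is integral at $19$ by Lemma \ref{lem:FJ}, so $v(\Lap\Phi_{40})=v(\Phi_{40})$ by Gauss's lemma.
\end{proof}

Hence Theorem \ref{thm:main}(1) does not extend to $n=6$, and the form $G$ in Theorem \ref{thm:main}(2) cannot be omitted.

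\begin{thebibliography}{99}

\bibitem{BKT} S. B\"ocherer, T. Kikuta and S. Takemori, \emph{Weights of the mod $p$ kernels of theta operators}, Canad. J. Math. 70 (2018), 241--264.

\bibitem{Bor} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{GN} V. Gritsenko and V. Nikulin, \emph{Lorentzian Kac--Moody algebras with Weyl groups of 2-reflections}, Proc. Lond. Math. Soc. 116 (2018), 485--533.

\bibitem{HMP} B. Howard and K. Madapusi Pera, \emph{Arithmetic of Borcherds products}, Ast\'erisque 421 (2020), 187--297.

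\bibitem{Ka1} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{Ka2} N. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601, Springer, 1977, 53--61.

\bibitem{KKN} T. Kikuta, H. Kodama and S. Nagaoka, \emph{Note on Igusa's cusp form of weight 35}, Rocky Mountain J. Math. 45 (2015), 963--972.

\bibitem{LS} K.-W. Lan and J. Suh, \emph{Liftability of mod $p$ cusp forms of parallel weights}, Int. Math. Res. Not. (2011), 1870--1879.

\bibitem{MP} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 393--514.

\bibitem{Se} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem{WW} H. Wang and B. Williams, \emph{Automorphic products that are singular modulo primes}, arXiv:2307.14222.

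\end{thebibliography}

\end{document}
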